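# Optimal uniform reconstruction from finitely many Radon projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu's OPED algorithm reconstructs a function on the disk from about $n^2$ line integrals, and his theorem bounds its uniform error on $C^\alpha$ by $O(n^{1-\alpha}\log n)$. We determine the best order of error attainable from the same data by any method, for every $\alpha>0$; at $\alpha=1/2$ a factor $(\log n)^{1/4}$ remains open. The optimal error is smaller by a power of $n$. It has order $n^{-3/2}$ on $C^2$ and $n^{-2/3}(\log n)^{1/3}$ on $C^1$, and an explicit linear method attains it. We also show that the original algorithm has exact order $n^{1-\alpha}$ and converges uniformly for every Lipschitz function.

## 1. Introduction

Let $D$ be the closed unit disk and $\|\cdot\|$ the uniform norm on $D$. Let $E_k(f)$ be the uniform distance from $f$ to the polynomials of degree at most $k$. Put
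$$\xi_\phi=(\cos\phi,\sin\phi),\qquad \xi_\phi^\perp=(-\sin\phi,\cos\phi),\qquad \ell(\phi,t)=\{y\in D:y\cdot\xi_\phi=t\}.$$
Throughout, $n=2m+1$ is large. The data are the integrals of $f$ over the chords
$$\mathcal L=\{\ell(\phi_\nu,\cos\psi_j):0\le\nu<n,\ 1\le j<n\},\qquad \phi_\nu=\frac{2\pi\nu}n,\quad\psi_j=\frac{\pi j}n .$$
Let $U_k$ be the Chebyshev polynomials of the second kind. For a sequence $a=(a_k)_{0\le k<n}$ define
$$w_x(\phi,\psi)=\sum_k a_k(k+1)\sin((k+1)\psi)\,U_k(x\cdot\xi_\phi),$$
$$A^af(x)=\frac1{n^2}\sum_{\nu,j}w_x(\phi_\nu,\psi_j)\int_{\ell(\phi_\nu,\cos\psi_j)}f .$$
The choice $a_k\equiv1$ is Xu's operator $\mathcal A_{2m}$ [X1], known as OPED.

Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For an integer $1\le b\le m$, let $A_{n,b}$ be the operator with $a_k=\eta(k/b)$. Then $A_{n,m}$ is Xu's multiplier algorithm, whose analysis was left open in [X1].

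### Previous results

The main theorem of [X1] is $\|\mathcal A_{2m}\|_{C\to C}\asymp m\log m$. It gives
$$\|f-\mathcal A_{2m}f\|\lesssim m\log m\,E_{2m-1}(f).$$
Xu deduced uniform convergence for $f\in C^2$. With Jackson's theorem, the same bound gives the error $O(n^{1-\alpha}\log n)$ on $C^\alpha$. Xu and Tischenko [XT] give the same order of operator norm for other nodes and for a fast version. Extensions to weights, balls and cylinders appear in [XTH, X3, W]. I know of no sharper uniform estimate for OPED.

In $L^2$ the optimal rate is known. Natterer [N, Ch. IV] obtained the rate $n^{-\alpha}$ on $H_0^\alpha$, $\alpha>1/2$, from data of mesh $1/n$. Rieder, Faridani and Schneck [RF, RS] proved optimal $L^2$ rates for filtered backprojection. Interpolating such an $L^2$ bound with a $C^\alpha$ bound gives at best the uniform rate $n^{-\alpha^2/(\alpha+1)}$. Uniform estimates from complete, non-discrete data are given in [BMN].

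### New results

Let $\mathcal C^\alpha$ be the unit ball of $C^\alpha(D)$, with the usual $C^k$ norm when $\alpha=k$ is an integer. Let
$$\mathcal E^\alpha=\{f\in C(D):E_k(f)\le k^{-\alpha}\text{ for all }k\ge1\}.$$
By Jackson's theorem, $\mathcal C^\alpha\subset C_\alpha\mathcal E^\alpha$. For a class $\mathcal F$ put
$$e_n(\mathcal F)=\inf_\Phi\ \sup_{f\in\mathcal F}\Big\|f-\Phi\big((\textstyle\int_\ell f)_{\ell\in\mathcal L}\big)\Big\|,$$
where $\Phi$ ranges over all maps, linear or not. Define $b_\alpha=b_\alpha(n)$ as follows.

| smoothness | $b_\alpha$ | $b_\alpha^{-\alpha}$ |
|---|---|---|
| $\alpha>1$ | $n^{(\alpha+1)/(\alpha+2)}$ | $n^{-\alpha(\alpha+1)/(\alpha+2)}$ |
| $\alpha=1$ | $(n^2/\log n)^{1/3}$ | $n^{-2/3}(\log n)^{1/3}$ |
| $1/2<\alpha<1$ | $n^{(4\alpha+2)/(2\alpha+7)}$ | $n^{-\alpha(4\alpha+2)/(2\alpha+7)}$ |
| $\alpha=1/2$ | $(n/\log n)^{1/2}$ | $n^{-1/4}(\log n)^{1/4}$ |
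| $0<\alpha<1/2$ | $n^{2\alpha/(2\alpha+1)}$ | $n^{-2\alpha^2/(2\alpha+1)}$ |

**Theorem 1.** *Let $\alpha>0$ and $b=\lfloor b_\alpha\rfloor$. Then*
$$\sup_{f\in\mathcal E^\alpha}\|f-A_{n,b}f\|\lesssim b_\alpha^{-\alpha}.$$
*For $\alpha\ne1/2$ no method has a better order:*
$$e_n(\mathcal C^\alpha)\asymp e_n(\mathcal E^\alpha)\asymp b_\alpha^{-\alpha}.$$
*For $\alpha=1/2$ we have $e_n(\mathcal C^{1/2})\gtrsim n^{-1/4}$.*

For every $\alpha$, the exponent is strictly larger than both $\alpha-1$ and $\alpha^2/(\alpha+1)$. On $C^2$, for example, Xu's $n^{-1}\log n$ becomes $n^{-3/2}$. Optimality here refers to the chords $\mathcal L$; we do not optimize over scanning geometries.

**Theorem 2.** *Let $A$ be $\mathcal A_{2m}$ or $A_{n,m}$.*

1. *For every $\alpha>0$, the supremum of $\|f-Af\|$ over $\mathcal C^\alpha$, or over $\mathcal E^\alpha$, has exact order $n^{1-\alpha}$.*
2. *$Af\to f$ uniformly for every Lipschitz function $f$. For every $\alpha<1$ there is $f\in C^\alpha$ such that $Af(0)$ is unbounded in $n$.*
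3. *$\|A_{n,m}\|_{C\to C}\asymp m$.*

We use two known ideas: Poisson summation with the "bow-tie" spectrum of Radon data [N, Ch. III], and the fact that aliasing displaces singularities along the lines of integration [S, MS]. The new ingredients are sharp bounds for individual aliases, and functions with zero data built from Farey fractions or detected by thin tubes.

Implied constants may depend on $\alpha$, on fixed cutoff functions, and on fixed exponents and orders of differentiation.

## 2. Preliminaries

### The data on a torus

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ define
$$g_f(\phi,\psi)=\sin\psi\int_{-1}^1f(\cos\psi\,\xi_\phi+u\sin\psi\,\xi_\phi^\perp)\,du .$$
For $0\le\psi\le\pi$ this is the integral of $f$ over $\ell(\phi,\cos\psi)$. Clearly $|g_f|\le2|\sin\psi|\,\|f\|$.

Let $\Gamma=(\pi/n)\mathbb Z^2\subset\mathbb T^2$. Write $\langle\cdot\rangle$ and $\langle\cdot\rangle_\Gamma$ for the averages over $\mathbb T^2$ and $\Gamma$, and put $e_\lambda=e^{i(\lambda_1\phi+\lambda_2\psi)}$. Both $g_f$ and $w_x$ change sign under $\psi\mapsto-\psi$ and under translation by $(\pi,\pi)$. Since $n$ is odd,
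$$A^af(x)=\langle g_fw_x\rangle_\Gamma=\sum_{\lambda\in2n\mathbb Z^2}\langle g_fw_xe_\lambda\rangle. \tag{1}$$
We use the second equality only for polynomials $f$, for which the sum is finite.

Let $\mathcal V_k$ be the space of orthogonal polynomials of degree $k$ in $L^2(D)$. We use the classical singular value decomposition of the Radon transform [M; N, Ch. IV]. The Zernike polynomials
$$Z_{k,l}(y)=\frac1{2\pi}\int_0^{2\pi}U_k(y\cdot\xi_\phi)e^{il\phi}d\phi,\qquad |l|\le k,\quad l\equiv k\pmod 2,$$
form an orthogonal basis of $\mathcal V_k$, and the integral vanishes for all other $l$. Moreover,
$$\|Z_{k,l}\|_2^2=\frac\pi{k+1},\qquad g_{Z_{k,l}}=\frac2{k+1}\sin((k+1)\psi)e^{il\phi}. \tag{2}$$
Hence the term $\lambda=0$ in (1) is $\sum_k a_k\operatorname{proj}_kf(x)$, where $\operatorname{proj}_k$ is the projection onto $\mathcal V_k$. It is the only term if $\deg f\le n-2$.

### Dyadic decomposition

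Put $V_b=\sum_k\eta(k/b)\operatorname{proj}_k$. By [X2] (see also [X1, §3.2]), the $V_b$ are uniformly bounded on $C(D)$ and $\|f-V_bf\|\lesssim E_b(f)$. The same statements are immediate in $L^2$, where we write $E_k(f)_2$ for the error of best approximation.

For a power of two $N\ge2$, let
$$f_N=V_Nf-V_{N/2}f\in\mathcal P_N:=\bigoplus_{N/2\le k<2N}\mathcal V_k.$$
Then $\|f_N\|\lesssim E_{N/2}(f)$ and $\|f_N\|_2\lesssim E_{N/2}(f)_2$.

Let $N_0$ be the largest power of two not exceeding $m$. We have $f=V_{N_0}f+\sum_{N>m}f_N$ uniformly, and $\deg V_{N_0}f\le n-2$. Consequently
$$\|f-A_{n,b}f\|\lesssim E_b(f)+E_{N_0}(f)+\sum_{N>m}\|A_{n,b}f_N\|. \tag{3}$$
The same inequality holds for $\mathcal A_{2m}$, without the term $E_b(f)$. Sums over $N$ always run over powers of two.

### The kernel

For $y\in D$ put
$$\psi_y(\phi)=\arccos(y\cdot\xi_\phi),\qquad u_y(\phi)=\frac{y\cdot\xi_\phi^\perp}{\sin\psi_y(\phi)}\in[-1,1].$$
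Where $\sin\psi_y\neq0$, differentiation gives
$$\psi_y'=-u_y,\qquad \psi_y''=(1-u_y^2)\cot\psi_y . \tag{4}$$
For the reconstruction point $x$ write $\theta=\psi_x(\phi)$. Then
$$\sin\theta\ge|\sin(\phi-\arg x)|. \tag{5}$$
Also $w_x=\sin\psi\;W(\psi,\theta)$, where
$$W(\psi,\theta)=\sum_k a_k(k+1)U_k(\cos\psi)U_k(\cos\theta).$$

The sequence $\eta(k/b)$ is the sum of the sequences $\eta(k/B)-\eta(2k/B)$ with $B=2^{-i}b\ge2$, $i\ge0$, and one last sequence $\eta(k/B)$ with $1\le B<2$. We call each of these a *block of size $B$*. Our bounds for blocks are positive powers of $B$, so they sum to the same bounds with $b$ in place of $B$.

**Lemma 3.** *Let $\psi,\theta\in[0,\pi]$. For a block of size $B$, put*
$$\Omega=B^2(\sin\psi+1/B)^{-2}(1+B|\psi-\theta|)^{-4}.$$
*Then*
$$|\partial_\psi^i\partial_\theta^jW|\lesssim B^{i+j}\Omega\quad(i+j\le2),\qquad|\partial_\theta W|\lesssim B^2\Omega\sin\theta. \tag{6}$$
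*For the kernels of $\mathcal A_{2m}$ and $A_{n,m}$,*
$$|w_x|\lesssim n^2(\sin\theta+1/n)^{-1}(1+n|\psi-\theta|)^{-1}. \tag{7}$$

*Proof.* With $H(s)=\sum_k a_k(k+1)\cos((k+1)s)$, we have
$$2\sin\psi\sin\theta\;W=H(\psi-\theta)-H(\psi+\theta).$$
For a block, repeated summation by parts gives
$$|H^{(j)}(s)|\lesssim B^{2+j}(1+B\operatorname{dist}(s,2\pi\mathbb Z))^{-5}.$$
This is trivial for the last block. Note that $\operatorname{dist}(\psi+\theta,2\pi\mathbb Z)\ge|\psi-\theta|$.

Now divide by the two sines. If one of them is less than $1/B$, use the formula $F(s)/s=\int_0^1F'(ts)\,dt$ at the nearer endpoint of $[0,\pi]$, where the numerator vanishes. This yields
$$|\partial_\psi^i\partial_\theta^jW|\lesssim\frac{B^{2+i+j}(1+B|\psi-\theta|)^{-5}}{(\sin\psi+1/B)(\sin\theta+1/B)}.$$
The first bound in (6) follows from
$$\Big(\frac{\sin\psi+1/B}{\sin\theta+1/B}\Big)^{\pm1}\le1+B|\psi-\theta|. \tag{8}$$
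The second follows from the first, because $\partial_\theta W=0$ at $\theta=0,\pi$.

For (7), one summation by parts gives $|H^{(j)}(s)|\lesssim n^{2+j}(1+n\operatorname{dist}(s,2\pi\mathbb Z))^{-1}$. Divide by $\sin\theta$ in the same way. ∎

## 3. The two main estimates

**Lemma 4 (one alias).** *For a block of size $B$, $x\in D$ and $0\ne\lambda\in\mathbb Z^2$,*
$$|\langle g_fw_xe_\lambda\rangle|\lesssim\Big(\frac{B^2}{|\lambda|}+\frac B{|\lambda|^{1/2}}\Big)\|f\|.$$

*Proof.* By continuity we may assume $|x|<1$. For fixed $\phi$, the substitution $y=\cos\psi\,\xi_\phi+u\sin\psi\,\xi_\phi^\perp$, $0<\psi<\pi$, has $dy=\sin^2\psi\,du\,d\psi$. Since $g_fw_x$ is even in $\psi$, it suffices to bound $\int_D|I(y)|\,dy$ for every $\lambda\ne0$, where
$$I(y)=\int_0^{2\pi}W(\psi_y,\theta)e^{iS}d\phi,\qquad S=\lambda_1\phi+\lambda_2\psi_y .$$

Fix $|y|<1$ and write $\psi=\psi_y$, $u=u_y$. Then $S'=\lambda_1-\lambda_2u$. Put
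$$\tau=B+(|\lambda|/\sin\psi)^{1/2}.$$
Consider the set where $|S'|\ge\tau$. There $\tau\le2|\lambda|$, so $1/\sin\psi\le\tau^2/|\lambda|\le2\tau$. By (4), we have $|\psi'|,|\theta'|\le1$ and
$$|\psi''|\le1/\sin\psi,\qquad |\theta''|\le1/\sin\theta,\qquad|\psi'''|\lesssim1/\sin^2\psi.$$
Together with (6), this gives on that set, for $j=1,2$,
$$|S^{(j+1)}|+|\tau^{(j)}|\lesssim\tau^{j+1},\qquad\Big|\frac{d^j}{d\phi^j}W(\psi,\theta)\Big|\lesssim\tau^j\Omega.$$

Let $\zeta$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Bound the part of $I$ with the factor $\zeta(S'/\tau)$ trivially. Integrate the remaining part by parts twice; by periodicity there are no boundary terms. We obtain
$$|I(y)|\lesssim\int_0^{2\pi}\Omega\,(1+|S'|/\tau)^{-2}d\phi .$$

Integrate in $y$ and return to the variables $(\phi,\psi,u)$. Neither $\Omega$ nor $\tau$ depends on $u$. Treating the cases $|\lambda_2|\ge|\lambda_1|/2$ and $|\lambda_2|<|\lambda_1|/2$ separately, we find
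$$\int_{-1}^1(1+|\lambda_1-\lambda_2u|/\tau)^{-2}du\lesssim\tau/|\lambda|.$$
Therefore, by (8),
$$\int_D|I|\lesssim\frac1{|\lambda|}\iint\Omega\,\tau\sin^2\psi\,d\psi\,d\phi\lesssim\frac B{|\lambda|}\int_0^{2\pi}\Big(B+\frac{|\lambda|^{1/2}}{(\sin\theta)^{1/2}}\Big)d\phi.$$
Now apply (5). ∎

**Lemma 5 (sampled data).** *Let $\sigma=|\sin\psi|+1/n$. For $N>m$ and $P\in\mathcal P_N$,*
$$\langle|g_P|^2\sigma^{-3/2}\rangle_\Gamma\lesssim Nn^{-2}\|P\|^{3/2}\|P\|_2^{1/2}.$$

*Proof.* Let $\Gamma_\rho$ be the part of $\Gamma$ where $\operatorname{dist}(\psi,\pi\mathbb Z)\le\rho$. We show that
$$\sum_{\Gamma_\rho}|g_P|^2\lesssim N\min(\|P\|_2^2,\ \rho^2\|P\|^2)\qquad(\rho\ge1/n). \tag{9}$$
Multiplying by $\rho^{-3/2}$ and summing over dyadic $\rho$ then proves the lemma.

Fix $\mu\in C_c^\infty(\mathbb R^2)$ with $\mu(s,t)=1$ for $|s|\le2$, $\frac12\le|t|\le2$, and $\mu(s,t)=0$ for $|t|\le\frac14$. Let $K$ be the kernel on $\mathbb T^2$ with Fourier coefficients $\mu(l/N,k/N)$. Then $|K(z)|\lesssim N^2(1+N|z|)^{-4}$. By (2),
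$$K*g_P=g_P,\qquad\langle|K*g_h|^2\rangle\lesssim N^{-1}\|h\|_2^2\quad(h\in L^2(D)).$$

Any trigonometric polynomial $T$ of degree $O(N)$ satisfies $\sum_\Gamma|T|^2\lesssim N^2\langle|T|^2\rangle$. Indeed, a smooth reproducing kernel gives $|T|^2\lesssim|T|^2*N^2(1+N|\cdot|)^{-4}$, and the points of $\Gamma$ are $1/N$-separated. Thus
$$\sum_\Gamma|K*g_h|^2\lesssim N\|h\|_2^2. \tag{10}$$
Taking $h=P$ proves the first bound in (9), and also the second when $\rho\ge\pi/4$.

For $\rho<\pi/4$ take $h=P\,\mathbf 1_{\{|y|\ge\cos2\rho\}}$, so that $\|h\|_2\lesssim\rho\|P\|$. The function $g_{P-h}$ vanishes where $\operatorname{dist}(\psi,\pi\mathbb Z)<2\rho$, and it is bounded by $2|\sin\psi|\,\|P\|$. Hence $|g_{P-h}(z_0-z)|\le4|z|\,\|P\|$ for $z_0\in\Gamma_\rho$. It follows that
$$|g_P-K*g_h|=|K*g_{P-h}|\lesssim\|P\|/N\quad\text{on }\Gamma_\rho.$$
Since $\Gamma_\rho$ has $O(n^2\rho)$ points, this difference contributes $O(\rho\|P\|^2)=O(N\rho^2\|P\|^2)$ to the sum. With (10), this proves (9). ∎

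## 4. Upper bounds

**Proposition 6.** *For $1\le b\le m<N$ and $P\in\mathcal P_N$,*
$$\|A_{n,b}P\|\lesssim\min\Big\{\frac{b^2N+bN^{3/2}}{n^2},\ \ \frac{b^{3/2}N^{1/2}}n,\ \ b\Big\}\|P\|.$$
*The third bound holds for every $P\in C(D)$.*

*Proof.* *First bound.* Only $|\lambda|\lesssim N$ contribute to (1). Over the nonzero $\lambda\in2n\mathbb Z^2$ in this range,
$$\sum|\lambda|^{-1}\lesssim N/n^2,\qquad\sum|\lambda|^{-1/2}\lesssim N^{3/2}/n^2.$$
Apply Lemma 4 to these terms and sum over the blocks. The term $\lambda=0$ is $V_bP(x)=O(\|P\|)$. It vanishes unless $N<4b$, in which case $b^2N/n^2\gtrsim1$.

*Second bound.* For a block, (6) and (8) give
$$|w_x|^2\sigma^{3/2}\lesssim B^4(\sin\theta+1/B)^{-1/2}(1+B|\psi-\theta|)^{-7}\qquad(0\le\psi\le\pi).$$
Since $B\le n$, (5) shows that $\langle|w_x|^2\sigma^{3/2}\rangle_\Gamma\lesssim B^3$. Now use Cauchy–Schwarz and Lemma 5.

*Third bound.* For a block, $|g_Pw_x|\lesssim B^2(1+B|\psi-\theta|)^{-4}\|P\|$ for $0\le\psi\le\pi$. Its grid average is $O(B\|P\|)$. ∎

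### The upper bound in Theorem 1

Let $f\in\mathcal E^\alpha$, so that $\|f_N\|\lesssim N^{-\alpha}$. By (3), it suffices to show
$$\Sigma:=\sum_{N>m}\|A_{n,b}f_N\|\lesssim b^{-\alpha}.$$

*Case $\alpha\ge1$.* Use the first bound of Proposition 6 for $N\le N_1=n^2/b$, and the third for $N>N_1$. If $\alpha>1$, then $N_1\lesssim b^2$, so $bN^{3/2}\lesssim b^2N$ for $N\le N_1$. Hence
$$\Sigma\lesssim b^2n^{-1-\alpha}\asymp b^{-\alpha}.$$
If $\alpha=1$, then
$$\Sigma\lesssim b^2n^{-2}\log n+b^{1/2}n^{-1}\lesssim b^{-1}.$$

*Case $1/2<\alpha<1$.* Use the first bound for $N\le N_1=n\sqrt b$, and the second for $N>N_1$. Here $b\le n^{2/3}$, so $N_1\ge b^2$. Both sums are dominated by the terms with $N\asymp N_1$, and
$$\Sigma\lesssim b^{3/2}N_1^{1/2-\alpha}n^{-1}=b^{7/4-\alpha/2}n^{-1/2-\alpha}\asymp b^{-\alpha}.$$

*Case $\alpha\le1/2$.* Use the second bound for $N\le n^2/b$, and the third for larger $N$. For $\alpha<1/2$ this gives $\Sigma\lesssim b^{1+\alpha}n^{-2\alpha}\asymp b^{-\alpha}$. For $\alpha=1/2$ it gives $\Sigma\lesssim b^{3/2}n^{-1}\log n\asymp b^{-1/2}$. ∎

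### The upper bounds and convergence in Theorem 2

The bound $\|A_{n,m}\|_{C\to C}\lesssim m$ is part of Proposition 6.

Let $2\le q<\infty$, $p=q/(q-1)$ and $\sigma_\theta=\sin\theta+1/n$. By (7) and $\sigma\le\sigma_\theta+|\psi-\theta|$, the grid average in $\psi$ of $|w_x|^p\sigma^{(p+1)/2}$ is
$$O\big(n^{2p-1}\sigma_\theta^{(1-p)/2}+n^p\sigma_\theta^{-p}\big).$$
Averaging in $\phi$ and using (5), we get
$$\langle|w_x|^p\sigma^{(p+1)/2}\rangle_\Gamma\lesssim n^{2p-1}.$$
For $P\in\mathcal P_N$ with $N>m$, Lemma 5 and $|g_P|\le2\sigma\|P\|$ give
$$\langle|g_P|^q\sigma^{1/2-q}\rangle_\Gamma\lesssim Nn^{-2}\|P\|^{q-1/2}\|P\|_2^{1/2}.$$
Since $(p+1)/(2p)=(q-\frac12)/q$, Hölder's inequality yields
$$\|AP\|\lesssim n\,(N/n)^{1/q}\,\|P\|^{1-1/(2q)}\|P\|_2^{1/(2q)}. \tag{11}$$
For $f\in\mathcal E^\alpha$, choose $q>1/\alpha$ and sum in (3). This gives $\|f-Af\|\lesssim n^{1-\alpha}$.

Now let $f$ be Lipschitz. Then $N\|f_N\|$ is bounded. Jackson's inequality $E_k(h)_2\lesssim k^{-1}\|h\|_{W^{1,2}}$ and the density of polynomials in $W^{1,2}(D)$ show that $N\|f_N\|_2\to0$. By (3) and (11) with $q=2$,
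$$\|f-Af\|\lesssim_f\frac1n+\sum_{N>m}(n/N)^{1/2}(N\|f_N\|_2)^{1/4}\longrightarrow0.\qquad ∎$$

## 5. The lower bound in Theorem 1 for $\alpha\ge1/2$

If $f$ has zero data, no method can distinguish $f$ from $-f$. Hence
$$e_n(\mathcal C^\alpha)\ge\|f\|/\|f\|_{C^\alpha}\qquad\text{whenever }f\neq0\text{ and }\textstyle\int_\ell f=0\text{ for all }\ell\in\mathcal L. \tag{12}$$
We shall use the interpolation fact that bounds $\|f\|_{C^j}\lesssim_j KR^j$ for all $j$, with $R\ge1$, imply $\|f\|_{C^\alpha}\lesssim KR^\alpha$.

In this section $b=b_\alpha$ if $\alpha>1/2$, and $b=n^{1/2}$ if $\alpha=1/2$. Thus $n^{1/2}\le b\le n^{1-c}$ for some $c>0$. A quantity is *negligible* if it is $O_M(n^{-M})$ for every $M$.

### Negligible data can be removed

Each chord has length $\gtrsim1/n$. Distinct parallel chords are $\gtrsim n^{-2}$ apart, and nonparallel chords make an angle of at least $\pi/n$. So the points of a chord $\ell$ within $cn^{-4}$ of another chord have total length $O(c/n)$.

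For small $c$, the middle third of $\ell$ therefore contains the centre of a disk of radius $cn^{-4}$ that meets no other chord. A normalized bump on this disk has integral $1$ on $\ell$, integral $0$ on the other chords, and $C^j$ norm $O(n^{4j+4})$. Thus negligible data can be made exactly zero by a correction that is negligible in $C^\alpha$.

### A bump and its aliases

Let $x_0=(\frac12,0)$ and $\theta=\psi_{x_0}$, so that $\theta(0)=\pi/3$ and $\theta'(0)=0$. Let $J=[-\varepsilon_0,\varepsilon_0]$, where $\varepsilon_0$ is a small absolute constant. Fix the following smooth functions:

- $\chi_0\ge0$, nonzero and supported in the interior of $J$;
- $\chi_1$, supported in $(\pi/4,5\pi/12)$ and equal to $1$ near $\theta(J)$;
- $h(s)=\int\omega(t)e^{ist}dt$, where $\omega\ge0$ is smooth, nonzero and supported in $(1,2)$.

Let
$$\Lambda=\{\lambda\in2n\mathbb Z^2:0<\lambda_2\le n^2,\ \tfrac13\le\lambda_1/\lambda_2\le\tfrac12\}.$$
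For $\lambda\in\Lambda\cup\{0\}$ define
$$G_\lambda(\phi,\psi)=b^{-1}\chi_0(\phi)\chi_1(\psi)\,h\big(b(\psi-\theta(\phi))\big)\,e_\lambda(\phi,\psi),$$
$$F_\lambda(y)=\frac1{2\pi i}\int_J\frac{(\partial_\psi G_\lambda)(\phi,\psi_y(\phi))}{\sin\psi_y(\phi)}\,d\phi .$$
Because of the cutoff $\chi_1$, each $F_\lambda$ is smooth on $D$. Directly from the definition,
$$F_0(x_0)=c_0>0,\qquad\|F_0\|_{C^j}\lesssim b^j, \tag{13}$$
with $c_0$ independent of $n$.

**Lemma 7.** *The data of $F_\lambda-F_0$ are negligible, uniformly in $\lambda\in\Lambda$.*

*Proof.* For smooth $G$ on $\mathbb T^2$ put
$$TG(y)=\frac1{2\pi i}\int_0^{2\pi}\frac{(\partial_\psi G)(\phi,\psi_y)-(\partial_\psi G)(\phi,-\psi_y)}{\sin\psi_y}\,d\phi,$$
$$G^\sharp(\phi,\psi)=G(\phi,\psi)-G(\phi,-\psi)-G(\phi+\pi,\psi+\pi)+G(\phi+\pi,\pi-\psi).$$
Then $TG_\lambda=F_\lambda$ and $\|TG\|\lesssim\|G\|_{C^2}$.

Suppose $G=e_{(l,k)}$ with $k>|l|$. Then $TG=2ikZ_{k-1,l}$ if $k+l$ is odd, and $TG=0$ otherwise. In both cases (2) gives $g_{TG}=G^\sharp$. This identity therefore holds for every trigonometric polynomial with spectrum in the cone $\{k>|l|\}$.

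In $G_0$, replace $\chi_1(\psi)h(b(\psi-\theta))$ by the $2\pi$-periodization of $h(b(\psi-\theta))$. The change is negligible in every $C^j$, and the Fourier coefficient at $(l,k)$ becomes
$$\frac{\omega(k/b)}{2\pi b^2}\int\chi_0(\phi)e^{-i(l\phi+k\theta(\phi))}d\phi.$$
This vanishes unless $b<k<2b$. For $|l|\ge k$ it is $O_M(|l|^{-M})$, because $|\theta'|\le1/2$ on $J$.

So, up to an error negligible in every $C^j$, the function $G_0$ is a trigonometric polynomial with spectrum in the cone. The same holds for $G_\lambda=G_0e_\lambda$, since $\lambda$ lies in the cone and $|\lambda|\le2n^2$. Hence $g_{F_\lambda}-G_\lambda^\sharp$ is negligible. Finally, $G_\lambda^\sharp=G_0^\sharp$ on $\Gamma$, because $e_\lambda=1$ there. ∎

The next lemma shows that $F_\lambda$ is concentrated near a curve determined by the slope $\lambda_1/\lambda_2$.

**Lemma 8.** *For $\lambda\in\Lambda$ put $R=\lambda_2$, $v_\lambda=\lambda_1/\lambda_2$ and $\delta=b/R+1/b$. Then $F_\lambda(x_0)$ is negligible. There is a function $v:D\to\mathbb R$, independent of $\lambda$, such that for every multi-index $\gamma$,*
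$$|\partial^\gamma F_\lambda(y)|\lesssim R^{|\gamma|}\min\Big(\frac R{b^2},\frac{\sqrt R}b\Big)\Big(1+\frac{|v_\lambda-v(y)|}\delta\Big)^{-2}.$$

*Proof.* Since $b\le R$, differentiation under the integral gives
$$\partial^\gamma F_\lambda(y)=\frac{R^{1+|\gamma|}}b\int_J\beta(\phi)e^{iR\Psi(\phi)}d\phi,\qquad\Psi=v_\lambda\phi+\psi_y.$$
Here $\beta$ is supported in the interior of $J$ and satisfies
$$|\beta^{(j)}|\lesssim b^j(1+b|\psi_y-\theta|)^{-4}.$$
If $\psi_y(J)$ misses $\operatorname{supp}\chi_1$, then $\beta=0$ and we put $v(y)=0$. Otherwise $\psi_y\in[\pi/5,4\pi/9]$ on all of $J$. Then all derivatives of $\psi_y$ are bounded on $J$, and $u_y$ varies by $O(\varepsilon_0)$ there.

*Suppose $u_y(0)\notin[\frac14,\frac35]$.* This includes $y=x_0$. Then $|\Psi'|=|v_\lambda-u_y|\ge1/20$ on $J$. Integration by parts bounds the integral by $O_M((b/R)^M)$, which is negligible. Put $v(y)=0$.

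*Suppose $u_y(0)\in[\frac14,\frac35]$.* By (4), $\Psi''\asymp1$ and $(\psi_y-\theta)'\le-1/6$ on $J$. Let $\phi_y\in J$ minimize $|\psi_y-\theta|$, and put $v(y)=u_y(\phi_y)$. Then $|\psi_y-\theta|\ge|\phi-\phi_y|/6$ on $J$.

By a partition of unity, write $\beta=\sum_{s\in\mathbb Z}\beta_s$, where $\beta_s$ is supported in $|\phi-\phi_y-s/b|\le1/b$ and $|\beta_s^{(j)}|\lesssim b^j(1+|s|)^{-4}$. Put
$$I_s=\int\beta_se^{iR\Psi}d\phi,\qquad\mu=\min(b^{-1},R^{-1/2}),\qquad d=|v_\lambda-v(y)|.$$
Van der Corput's second derivative test [St, Ch. VIII] gives $|I_s|\lesssim R^{-1/2}\int|\beta_s'|$. Together with the trivial bound, this gives $|I_s|\lesssim\mu(1+|s|)^{-4}$.

If $d\ge C(1+|s|)\delta$ with $C$ large, then $|\Psi'|\ge d/2\ge1/b$ on $\operatorname{supp}\beta_s$. Two integrations by parts give
$$|I_s|\lesssim\frac1b\Big(\frac b{Rd}\Big)^2(1+|s|)^{-4}\le\mu\Big(\frac\delta d\Big)^2(1+|s|)^{-4},$$
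where we used $b/(R\delta)\le\min(1,b^2/R)$.

In all cases, therefore, $|I_s|\lesssim\mu(1+|s|)^{-2}(1+d/\delta)^{-2}$. Sum over $s$. ∎

### Averaging the aliases

It suffices to find a convex combination $F$ of the $F_\lambda$, $\lambda\in\Lambda$, with
$$\|F\|_{C^\alpha}\lesssim b^\alpha. \tag{14}$$
Indeed, by (13) and Lemmas 7 and 8, the function $\operatorname{Re}(F_0-F)$ then has negligible data, value $c_0+o(1)$ at $x_0$, and $C^\alpha$ norm $O(b^\alpha)$. After removing the data, (12) gives $e_n(\mathcal C^\alpha)\gtrsim b^{-\alpha}$.

We take $\lambda=2n(p,q)$, where $p/q\in[\frac13,\frac12]$ is in lowest terms. Recall that for large $Q$ there are $\asymp Q^2$ such fractions with $Q\le q\le2Q$.

*Case $\alpha>1$.* Take $F=F_\lambda$ with $p/q=1/2$. By Lemma 8,
$$\|F\|_{C^\alpha}\lesssim n^{\alpha+1}b^{-2}=b^\alpha.$$

*Case $1/2\le\alpha<1$.* Let $F$ be the uniform average over the $\asymp b$ fractions with $\sqrt b\le q\le2\sqrt b$. These fractions are $1/(4b)$-separated. Also $R\asymp n\sqrt b\ge b^2$, so $\delta\asymp1/b$. The last factors in Lemma 8 thus have a bounded sum at every $y$. Hence $\|F\|_{C^j}\lesssim(n\sqrt b)^{j+1/2}b^{-2}$ for all $j$, and
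$$\|F\|_{C^\alpha}\lesssim n^{\alpha+1/2}b^{\alpha/2-7/4}=b^\alpha.$$

*Case $\alpha=1$.* Use all the fractions with $q\le Q=n^{1/6}$, with weights $q^{-2}/Z$. The normalizing sum satisfies $Z\asymp\log n$. Now $R=2nq\le b^2$, so $\delta\le b/(nq)$. Lemma 8 gives
$$|F(y)|+|\nabla F(y)|\lesssim\frac{n^2}{b^2\log n}\sum_{p/q}\Big(1+\frac nb|p-qv(y)|\Big)^{-2}.$$
Distinct fractions satisfy
$$1\le|pq'-p'q|\le Q\big(|p-qv(y)|+|p'-q'v(y)|\big).$$
So at most one of them has $|p-qv(y)|<1/(2Q)$, and the sum is at most $1+Q^2(2Qb/n)^2\le5$. Thus $\|F\|_{C^1}\lesssim n^2/(b^2\log n)=b$.

This proves (14) in all cases. ∎

## 6. The remaining lower bounds

Since $n$ is odd, the chords of $\mathcal L$ are exactly the $\ell(\phi,t)$ with $\phi\in(\pi/n)\mathbb Z\cap[0,\pi)$ and $t=\cos(j\pi/n)$, $1\le j<n$. Write $t_\ell$ for the offset $t$, and put $\mathcal L_r=\{\ell:|t_\ell|\le r\}$. The offsets in $[-0.9,0.9]$ are $\gtrsim1/n$ apart. Call $r$ *admissible* if $r=\frac35\,2^{-i}\ge2/n$ for an integer $i\ge0$.

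**Lemma 9 (tubes).** *Let $r$ be admissible, let $\kappa>0$ be at most a small absolute constant, and put $\delta=\kappa/(n^2r)$. For any signs $(s_\ell)_{\ell\in\mathcal L_r}$ there is a smooth real $f$ with $f(0)=0$ and $\|f\|_{C^j}\le C_j\delta^{-j}$ for all $j$, such that*

- *$s_\ell\int_\ell f\ge1/8$ if $|t_\ell|\le r$;*
- *$|\int_\ell f|\le C\kappa r/|t_\ell|$ if $|t_\ell|>r$;*
- *$\int_\ell f=0$ if $|t_\ell|>3/5$.*

*The constants do not depend on $\kappa$.*

*Proof.* Note that $\delta\le\kappa/(2n)$ and $\delta/r\le\kappa/4$. For $\ell=\ell(\phi,t)\in\mathcal L_r$ let
$$T_\ell=\{y:|y\cdot\xi_\phi-t|\le\delta,\ \tfrac14\le y\cdot\xi_\phi^\perp\le\tfrac12\}.$$
This tube lies in $|y|<4/5$, and in $|y|<3/5$ if $r\le3/10$. Cut it into boxes of width $2\delta$ and equal length between $\delta/r$ and $2\delta/r$. Call a box *good* if its distance from every other chord of $\mathcal L_{2r}$ exceeds $\delta$.

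*Most boxes are good.* Suppose another chord $\ell'\in\mathcal L_{2r}$ comes within $\delta$ of $T_\ell$. It is not parallel to $\ell$, so the angle between them is $\vartheta=j\pi/n\in(0,\pi/2]$. Both chords pass within $2r$ of the origin and within $\delta$ of a common point of modulus at least $1/4$. Hence $\vartheta\lesssim r$.

The projection of $T_\ell$ on the normal of $\ell'$ has length $O(j/n)$. So for each $j$ there are $O(j)$ such chords $\ell'$. Each of them spoils boxes of total length $O(\delta/\vartheta+\delta/r)=O(\delta n/j)$. The total spoiled length is therefore $O(\delta n\cdot nr)=O(\kappa)$. For small $\kappa$, the good boxes of $T_\ell$ have total length at least $1/8$.

*Construction.* Choose $\omega\in C_c^\infty(-1,1)$ with $\omega(0)=1$ and $\int\omega=0$. Put
$$f=\sum_{\ell\in\mathcal L_r}f_\ell,\qquad f_\ell(y)=s_\ell\,p_\ell(y\cdot\xi_\phi^\perp)\,\omega\big((y\cdot\xi_\phi-t)/\delta\big).$$
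On the interval of each good box, $p_\ell$ is a rescaled copy of a fixed smooth bump with mean value $1$. Elsewhere $p_\ell=0$. In particular, $|p_\ell'|\lesssim r/\delta$.

Good boxes of different tubes are disjoint, which gives the derivative bounds. A chord of $\mathcal L_{2r}$ meets no good box of another chord. This gives the first assertion, and shows that $\int_\ell f=0$ for $r<|t_\ell|\le2r$. The third assertion follows from this when $r=3/5$, and from the location of the tubes when $r\le3/10$.

*Distant chords.* Let $|t_{\ell'}|>2r$, and suppose that $\ell'$ meets $T_\ell$ at angle $\vartheta=j\pi/n$. Then $|t_{\ell'}|\le r+\delta+\vartheta$, so $\vartheta\ge|t_{\ell'}|/4$. For a suitable $z_0$, the condition $\int\omega=0$ gives
$$\Big|\int_{\ell'}f_\ell\Big|=\frac1{\sin\vartheta}\Big|\int\big(p_\ell(z_0\pm z\cot\vartheta)-p_\ell(z_0)\big)\,\omega(z/\delta)\,dz\Big|\lesssim\frac{\delta r}{\vartheta^2}.$$
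For each $j$ there are $O(nr)$ chords $\ell\in\mathcal L_r$ at that angle. Hence
$$\Big|\int_{\ell'}f\Big|\lesssim\sum_{j\gtrsim n|t_{\ell'}|}nr\,\frac{\delta rn^2}{j^2}\lesssim\frac{\kappa r}{|t_{\ell'}|}.\qquad ∎$$

### The lower bound in Theorem 1 for $\alpha<1/2$

Let $\varepsilon$ be the norm of the functional $f\mapsto f(0)$ on the subspace of $C^\alpha(D)$ with zero data. By (12), $e_n(\mathcal C^\alpha)\ge\varepsilon$. By the Hahn–Banach theorem, there are real numbers $c_\ell$ with
$$\Big|f(0)-\sum_\ell c_\ell\int_\ell f\Big|\le\varepsilon\|f\|_{C^\alpha}\qquad\text{for all }f\in C^\alpha(D). \tag{15}$$

Put $M(r)=\sum_{\ell\in\mathcal L_r}|c_\ell|$, and choose an admissible $r_0\asymp1/b_\alpha$. Applying (15) to a bump of height $1$ and radius $r_0$ at the origin gives
$$1\le2r_0M(r_0)+C\varepsilon r_0^{-\alpha}.$$
So either $\varepsilon\gtrsim r_0^\alpha$, as required, or $M(r_0)\ge1/(4r_0)$.

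In the second case, choose an admissible $r\ge r_0$ maximizing $M(r)r^{-\alpha}$. Since $\alpha<1$,
$$\sum_{r<|t_\ell|\le3/5}|c_\ell|\frac r{|t_\ell|}\le\sum_{i\ge1}2^{1-i}2^{i\alpha}M(r)\lesssim M(r).$$
Apply (15) to the function of Lemma 9, with signs chosen so that $s_\ell c_\ell=|c_\ell|$. If $\kappa$ is small in terms of $\alpha$, we obtain $M(r)/16\le C_\alpha\,\varepsilon\,(n^2r)^\alpha$. Therefore
$$\varepsilon\gtrsim n^{-2\alpha}M(r)r^{-\alpha}\ge n^{-2\alpha}M(r_0)r_0^{-\alpha}\gtrsim n^{-2\alpha}b_\alpha^{1+\alpha}=b_\alpha^{-\alpha}.$$
This completes the proof of Theorem 1. ∎

### The lower bounds in Theorem 2

Write $Af(0)=\sum_\ell c_\ell\int_\ell f$. By (7), $|c_\ell|\lesssim(1+n|t_\ell|)^{-1}$. For the $2n$ chords with $|t_\ell|=\sin\frac{\pi}{2n}$,
$$c_\ell=\frac1{n^2}\sum_{k<n,\ k\text{ even}}a_k(k+1)\cos\frac{(k+1)\pi}{2n}\gtrsim1.$$
Apply Lemma 9 with an admissible $r\in[2/n,4/n)$ and $s_\ell c_\ell=|c_\ell|$. Then
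$$Af(0)\ge cn-C\kappa\sum_{|t_\ell|>r}\frac r{n\,t_\ell^2}\ge cn-C'\kappa n.$$
For a small fixed $\kappa$, we have $Af(0)\gtrsim n$, while $f(0)=0$, $\|f\|\lesssim1$ and $\|f\|_{C^\alpha}\lesssim n^\alpha$. This gives the lower bounds in parts 1 and 3.

For $\alpha<1$, the functionals $f\mapsto Af(0)$ have norms $\gtrsim n^{1-\alpha}$ on $C^\alpha$. The uniform boundedness principle gives the divergence statement in part 2. ∎
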